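\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{Evolution equations for nonexpansive operators in Banach spaces: a short proof of Vigeral's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a nonexpansive map of a Banach space and let $\Phi(\lambda,x)=\lambda J(\frac{1-\lambda}{\lambda}x)$. Vigeral proved that the solution of $u'(t)=\Phi(\bl(t),u(t))-u(t)$ stays asymptotically close to $v_n=J^n(0)/n$ when $\bl(t)\sim1/t$, and to the fixed point $v_{\bl(t)}$ of $\Phi(\bl(t),\cdot)$ when $\bl$ varies slowly. We give a short, self-contained proof, in which each statement comes from a differential inequality for the distance to the target. The Lipschitz hypothesis on $\Phi$ made in the original proof turns out to be unnecessary whenever $(1/\bl)'$ tends to $1$ or to $0$. We also shorten the proofs of the discrete time version and of the Kobayashi-like inequality for Eulerian schemes.
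\end{abstract}

\section{Introduction}

Nonexpansive maps of a Banach space govern both nonlinear contraction semigroups \cite{Br,CrLi,PeSo} and the values of zero-sum repeated games \cite{SoVi,Vi}. If $J$ is the Shapley operator of such a game and $\Phi(\lambda,x)=\lambda J(\frac{1-\lambda}{\lambda}x)$, the $n$-stage and discounted values are determined by
\[
v_n=\Phi\left(\tfrac1n,v_{n-1}\right),\qquad v_\lambda=\Phi(\lambda,v_\lambda).
\]
These families are bounded, but they need not converge, and $J$ usually has no fixed point. Vigeral \cite{Vi} showed that both can nevertheless be followed with the single evolution equation
\begin{equation}\label{main}
u(t)+u'(t)=\Phi(\bl(t),u(t)),\qquad u(0)=u_0 .
\end{equation}
He assumes that, for some constant $C$,
\begin{equation}\tag{$\mathcal H$}\label{H}
\|\Phi(\lambda,x)-\Phi(\mu,x)\|\le|\lambda-\mu|\,(C+\|x\|)\quad\text{for all $x$ and all }\lambda,\mu\in\,]0,1].
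\end{equation}
His theorem is that $\|u(n)-v_n\|\to0$ if $\bl(t)\sim1/t$, and that $\|u(t)-v_{\bl(t)}\|\to0$ if $\bl$ is $\mathcal C^1$ with $\bl'/\bl^2\to0$. Without \eqref{H}, he obtains the first conclusion for one implicitly defined parametrization.

In \cite{Vi} the first statement is reached in three stages. The flow $U'=J(U)-U$ is compared with $J^n(0)$ by quoting Chernoff's estimate. A normalization and a change of time then turn $U$ into a solution of \eqref{main}. Finally \eqref{H} gives access to other parametrizations. The second statement rests on a decay estimate for $u'$, derived from the difference quotients of $u$, and on an asymptotic study of the integrals in that estimate.

The proof given here needs no auxiliary flow, no change of time and no estimate on $u'$. Put $\gamma=1/\bl$. We use two observations.
\begin{itemize}
\item The point $y=(\gamma-1)u$ at which \eqref{main} evaluates $J$ satisfies
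\[
y'=(1-\bl)(J(y)-y)+(\gamma'-1+\bl)u .
\]
When $\gamma'\to1$ the last term tends to $0$, and $y$ can be compared directly with $J^n(0)$.
\item The distance $d=\|u-v_{\bl}\|$ grows at rate at most $\bl\,(2\|J(0)\|\,|\gamma'|-d)$. When $\gamma'\to0$ this forces $d\to0$.
\end{itemize}
Neither observation involves \eqref{H}. So we recover the whole theorem, and we remove this hypothesis both for slow parametrizations and for $\bl(t)=1/t$.

Several ingredients are known. Proposition \ref{iterates} is a perturbed form of the nonlinear Chernoff estimate \cite{MiOh,Br}. Its induction and its quadratic function come from the classical proof (see \cite{PeSo}); we add the error terms and make the verification linear. The bound \eqref{lip} on the variation of $v_\lambda$, with its proof, is in Sorin and Vigeral \cite[Section 5.1]{SoVi}. Following a moving fixed point is a standard method for Tikhonov regularization \cite{AtCo} and for Halpern's iteration \cite{Ha,Li}; see \cite{Ch} for a recent account. What we add is the direct application of these ideas to \eqref{main}. Every estimate used is proved below.

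Section 2 collects the bounds on $v_n$ and $v_\lambda$. Section 3 compares perturbed trajectories with the iterates of $J$, and ends with a subsection on Eulerian schemes that is not needed afterwards. Section 4 states and proves the theorem.

\section{The discrete time model}

Throughout, $X$ is a Banach space, $J:X\to X$ is nonexpansive, and $M=\|J(0)\|$. For $\lambda\in\,]0,1]$ the map $\Phi(\lambda,\cdot)$ is $(1-\lambda)$-Lipschitz and sends $0$ to $\lambda J(0)$. It therefore has a unique fixed point $v_\lambda$, and
\begin{equation}\label{growth}
\|\Phi(\lambda,x)\|\le\lambda M+(1-\lambda)\|x\| .
\end{equation}
The unnormalized values are $V_n=J^n(0)=nv_n$ and $V_\lambda=v_\lambda/\lambda$. The latter satisfies $V_\lambda=J((1-\lambda)V_\lambda)$.

\begin{lemma}\label{values}
For $n\ge1$ and $\lambda,\mu\in\,]0,1]$ one has $\|V_n-V_{n-1}\|\le M$, $\|V_n\|\le nM$, $\|v_\lambda\|\le M$, and
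\begin{equation}\label{lip}
\|v_\lambda-v_\mu\|\le2M\lambda\left|\frac1\lambda-\frac1\mu\right| .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow by induction from nonexpansiveness, and the third is \eqref{growth} at $x=v_\lambda$. Next,
\[
\|V_\lambda-V_\mu\|\le\|(1-\lambda)V_\lambda-(1-\mu)V_\mu\|\le(1-\lambda)\|V_\lambda-V_\mu\|+|\lambda-\mu|\,\|V_\mu\| .
\]
Hence
\[
\|v_\lambda-v_\mu\|\le\lambda\|V_\lambda-V_\mu\|+|\lambda-\mu|\,\|V_\mu\|\le2|\lambda-\mu|\,\|V_\mu\|\le2|\lambda-\mu|M/\mu .\qedhere
\]
\end{proof}

\section{Dynamics related to the operator $J$}

\subsection{Two differential inequalities}

For a real function $f$ we write $Df(t)=\limsup_{h\downarrow0}\frac{f(t+h)-f(t)}h$. Recall that a continuous function with $Df\le0$ everywhere is nonincreasing.

If $x:\R^+\to X$ is differentiable, then $x(t+h)=(1-h)x(t)+h(x(t)+x'(t))+o(h)$. The triangle inequality gives
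\begin{equation}\label{dini}
D\|x\|\le\|x+x'\|-\|x\| .
\end{equation}
We combine this with Gronwall's lemma in the following form.

\begin{lemma}\label{gronwall}
Let $f,a,b$ be continuous real functions on $\R^+$, with $a\ge0$ and $Df\le a(b-f)$. Put $A(t)=\int_0^ta$. Then
\begin{equation}\label{average}
f(t)\le e^{-A(t)}\Big(f(0)+\int_0^tb(s)\,a(s)e^{A(s)}ds\Big).
\end{equation}
In particular $f\le\max(f(0),\sup b)$. If $A(t)\to+\infty$, then $\limsup_{t\to+\infty}f\le\limsup_{t\to+\infty}b$.
\end{lemma}

\begin{proof}
The continuous function $g(t)=e^{A(t)}f(t)-\int_0^tbae^A$ satisfies $Dg\le0$, so $g(t)\le g(0)$. This is \eqref{average}. Its right-hand side is a weighted average of $f(0)$ and the values of $b$. For $T\le t$, the total weight of $f(0)$ and of the values taken before time $T$ is $e^{A(T)-A(t)}$. Both consequences follow.
\end{proof}

\subsection{Comparison of a perturbed trajectory with the iterates of $J$}

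\begin{proposition}\label{iterates}
Let $\theta:\R^+\to[0,1]$ and $r:\R^+\to X$ be continuous, and let $y$ satisfy
\[
y'=(1-\theta)(J(y)-y)+r .
\]
Then, for all $t\ge0$ and $n\in\N$,
\[
\|y(t)-V_n\|\le E(t)+M\sqrt{(t-n)^2+t},\qquad\text{where }E(t)=\|y(0)\|+\int_0^t(M\theta+\|r\|).
\]
\end{proposition}

\begin{proof}
Let $f_n=\|y-V_n\|$. Since $y+y'=(1-\theta)J(y)+\theta y+r$, inequality \eqref{dini} for $y-V_n$ gives
\[
Df_n\le(1-\theta)\big(\|J(y)-V_n\|-f_n\big)+\|r\| .
\]
For $n=0$ we have $\|J(y)\|\le f_0+M$, so $Df_0\le M+E'$ and $f_0(t)\le E(t)+Mt$. For $n\ge1$ we have $\|J(y)-V_n\|\le f_{n-1}$ and $f_n-f_{n-1}\le M$, so
\begin{equation}\label{chain}
Df_n\le f_{n-1}-f_n+E' .
\end{equation}

The polynomials $q_n(t)=(t-n)^2+t$ satisfy $q_n'=q_{n-1}-q_n$. Hence, for any $\delta>0$, the functions
\[
B_n=E+\frac M2\Big(\delta+\frac{q_n}\delta\Big)\ \ge\ E+M\sqrt{q_n}
\]
satisfy \eqref{chain} with equality. Moreover $f_0\le B_0$, and $f_n(0)\le\|y(0)\|+nM\le B_n(0)$ for every $n$. If $f_{n-1}\le B_{n-1}$, then $D(f_n-B_n)\le-(f_n-B_n)$, and Lemma \ref{gronwall} gives $f_n\le B_n$. By induction this holds for all $n$. Take the infimum over $\delta$.
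\end{proof}

\subsection{Comparison of Eulerian schemes}

This subsection is independent of the main theorem. It reproves the two other results announced in the abstract of \cite{Vi}.

For $h\in\,]0,1]$ the map $J_h=(1-h)I+hJ$ is nonexpansive. An Eulerian scheme with steps $h_k\in\,]0,1]$ is a sequence $x_k=J_{h_k}(x_{k-1})$. We put $\sigma_k=\sum_{i\le k}h_i$ and $\tau_k=\sum_{i\le k}h_i^2$, and use hats for a second scheme. The next inequality is Vigeral's explicit analogue of that of Kobayashi \cite{Ko}. We replace his three-term recursion by a two-term one, modelled on the use of the resolvent identity in \cite{CrLi}.

\begin{proposition}\label{kobayashi}
For all $z\in X$ and $k,l\in\N$,
\[
\|x_k-\hat x_l\|\le\|x_0-z\|+\|\hat x_0-z\|+\|J(z)-z\|\sqrt{(\sigma_k-\hat\sigma_l)^2+\tau_k+\hat\tau_l}.
\]
\end{proposition}

\begin{proof}
The maps $J_h$ being nonexpansive, we may assume $x_0=\hat x_0=z$. Let $\rho=\|J(z)-z\|$ and $d_{k,l}=\|x_k-\hat x_l\|$, and let $c_{k,l}$ be the expression under the root. We prove $d_{k,l}\le\rho\sqrt{c_{k,l}}$ by induction on $k+l$. From $\|x_k-z\|\le\|x_{k-1}-z\|+h_k\rho$ we get $d_{k,0}\le\rho\sigma_k$. This settles the case $l=0$, and likewise $k=0$.

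For $k,l\ge1$, assume by symmetry that $p=h_k/\hat h_l\le1$. Then $J_{h_k}=(1-p)I+pJ_{\hat h_l}$, so
\[
d_{k,l}\le(1-p)\,d_{k-1,l}+p\,d_{k-1,l-1}.
\]
With $s=\sigma_k-\hat\sigma_l$ one has $c_{k-1,l}=c_{k,l}-2h_ks$ and $c_{k-1,l-1}=c_{k-1,l}+2\hat h_l(s-h_k)$. Thus
\[
(1-p)\,c_{k-1,l}+p\,c_{k-1,l-1}=c_{k,l}-2h_k^2\le c_{k,l},
\]
and concavity of the square root completes the induction.
\end{proof}

\begin{corollary}[Exponential formula]
Let $U'=J(U)-U$ and $U(0)=z$. For $t>0$ and any integer $m\ge t$,
\[
\|J_{t/m}^m(z)-U(t)\|\le\|J(z)-z\|\,t/\sqrt m .
\]
\end{corollary}

\begin{proof}
By uniform continuity of $U'$ on compact intervals, $\|U(s+h)-J_h(U(s))\|=o(h)$ uniformly for $s\in[0,t]$. As $J_h$ is nonexpansive these errors at most add up, so $J_{t/N}^N(z)\to U(t)$. Apply Proposition \ref{kobayashi} to $J_{t/m}^m(z)$ and $J_{t/N}^N(z)$, and let $N\to+\infty$.
\end{proof}

\section{Dynamics related to the family $\Phi(\lambda,\cdot)$}

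Let $\bl:\R^+\to\,]0,1]$ be continuous and put $\gamma=1/\bl$. The map $(t,x)\mapsto\Phi(\bl(t),x)-x$ is continuous and $2$-Lipschitz in $x$. So for every $u_0\in X$, equation \eqref{main} has a unique $\mathcal C^1$ solution $u$ on $\R^+$.

\begin{theorem}\label{thm}
The following statements hold as $t\to+\infty$.
\begin{enumerate}
\item[\rm(i)] If $\bl$ is $\mathcal C^1$ and $\gamma'(t)\to1$, then $\|u(t)-v_n\|\to0$ for any integers $n=n(t)\sim t$.
\item[\rm(ii)] Under \eqref{H}, the same conclusion holds for every continuous $\bl$ with $\bl(t)\sim1/t$.
\item[\rm(iii)] If $\bl$ is $\mathcal C^1$ and $\gamma'(t)=-\bl'(t)/\bl^2(t)\to0$, then $\|u(t)-v_{\bl(t)}\|\to0$.
\end{enumerate}
\end{theorem}

Part (i) covers $\bl(t)=1/(1+t)$ and, after a shift of time, $\bl(t)=1/t$ on $[1,+\infty[$. It also covers the parametrization treated without \eqref{H} in \cite{Vi}, for which $\gamma=2+\zeta^{-1}$ with $\zeta(t)=t+\ln(1+t)$.

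\subsection{The case $\bl(t)\sim1/t$}

By \eqref{dini} and \eqref{growth}, $D\|u\|\le\bl\,(M-\|u\|)$. Lemma \ref{gronwall} then shows that, whatever the parametrization,
\[
\|u(t)\|\le K:=\max(\|u_0\|,M).
\]

\begin{proof}[Proof of Theorem \ref{thm}\,(i)]
Let $y=(\gamma-1)u$, so that \eqref{main} reads $u'=\bl J(y)-u$. Since $\bl y=(1-\bl)u$,
\[
y'=\gamma'u+(1-\bl)J(y)-y=(1-\bl)(J(y)-y)+(\gamma'-1+\bl)u .
\]
Proposition \ref{iterates} with $\theta=\bl$ gives
\begin{equation}\label{rate}
\|y(t)-V_n\|\le\|y(0)\|+K\int_0^t\big(2\bl+|\gamma'-1|\big)+M\sqrt{(t-n)^2+t}.
\end{equation}
If $\gamma'\to1$, then $\gamma(t)\sim t$ and the integrand tends to $0$. For $n\sim t$ the right-hand side is therefore $o(t)$, and
\[
n\,(u(t)-v_n)=(y(t)-V_n)+(n+1-\gamma(t))\,u(t)=o(t).\qedhere
\]
\end{proof}

For $\bl(t)=1/(1+t)$ one has $y(t)=tu(t)$, and \eqref{rate} gives the explicit bound
\[
\|u(n)-v_n\|\le\frac M{\sqrt n}+\frac{2K\ln(1+n)}n .
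\]

\begin{proof}[Proof of Theorem \ref{thm}\,(ii)]
As in \cite{Vi}, we compare two parametrizations. Let $w$ solve \eqref{main} for $\bm\mu(t)=1/(1+t)$, with $w(0)=u_0$, so that $\|w\|\le K$. By \eqref{dini} and \eqref{H},
\begin{align*}
D\|u-w\|&\le\|\Phi(\bl,u)-\Phi(\bl,w)\|+\|\Phi(\bl,w)-\Phi(\bm\mu,w)\|-\|u-w\|\\
&\le\bl\,\big((C+K)\,|1-\bm\mu/\bl|-\|u-w\|\big).
\end{align*}
Since $\bm\mu/\bl\to1$ and $\int_0^{+\infty}\bl=+\infty$, Lemma \ref{gronwall} yields $\|u-w\|\to0$. Now apply (i) to $w$.
\end{proof}

\subsection{The case of a slowly varying parametrization}

\begin{proof}[Proof of Theorem \ref{thm}\,(iii)]
The function $d(t)=\|u(t)-v_{\bl(t)}\|$ is continuous by \eqref{lip}. Fix $t$. Again by \eqref{lip},
\[
d(t+h)\le\|u(t+h)-v_{\bl(t)}\|+2M\bl(t)\,|\gamma(t+h)-\gamma(t)|,
\]
with equality at $h=0$. Apply \eqref{dini} to $s\mapsto u(s)-v_{\bl(t)}$ at $s=t$, and use $\|\Phi(\bl(t),u(t))-v_{\bl(t)}\|\le(1-\bl(t))\,d(t)$. This gives
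\begin{equation}\label{slow}
Dd\le\bl\,\big(2M|\gamma'|-d\big).
\end{equation}
If $\gamma'\to0$, then $\gamma(t)=o(t)$, so $\int_0^{+\infty}\bl=+\infty$. Lemma \ref{gronwall} gives $d(t)\to0$.
\end{proof}

\begin{remark}
The quantitative estimate of \cite{Vi} is recovered as well. With $\Lambda(t)=\int_0^t\bl$, inequalities \eqref{slow} and \eqref{average} give, for any $\mathcal C^1$ parametrization,
\begin{equation}\label{quant}
d(t)\le e^{-\Lambda(t)}d(0)+2M\int_0^te^{\Lambda(s)-\Lambda(t)}\frac{|\bl'(s)|}{\bl(s)}\,ds .
\end{equation}
Under \eqref{H}, with $C'=\sup_\lambda\|v_\lambda\|$, one has $\|v_\lambda-v_\mu\|\le(1-\mu)\|v_\lambda-v_\mu\|+|\lambda-\mu|(C+C')$. So $C+C'$ may replace $2M$ in \eqref{lip}, and hence in \eqref{quant}. Put $L(t)=\exp\int_0^t(|\bl'|/\bl-\bl)$. For $s\le t$ we have $e^{\Lambda(s)-\Lambda(t)}/\bl(s)\le L(t)/(\bl(t)L(s))$. Also $d(0)\le\|u'(0)\|+(1-\bl(0))d(0)$, that is, $d(0)\le\|u'(0)\|/\bl(0)$. Substituting yields Vigeral's bound
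\[
d(t)\le\frac{L(t)}{\bl(t)}\Big(\|u'(0)\|+(C+C')\int_0^t\frac{|\bl'|}{L}\Big).
\]
\end{remark}

The next corollary was obtained in \cite{Vi} under \eqref{H}. It holds for every nonexpansive $J$.

\begin{corollary}
Let $\bl(t)=(1+t)^{\alpha-1}$ and $\ell\in X$. For $\alpha=0$, $u(t)\to\ell$ if and only if $v_n\to\ell$. For $\alpha\in\,]0,1[$, $u(t)\to\ell$ if and only if $v_\lambda\to\ell$ as $\lambda\to0$.
\end{corollary}

\begin{proof}
Here $\gamma'(t)=(1-\alpha)(1+t)^{-\alpha}$. For $\alpha=0$, use (i) with $n=\lfloor t\rfloor$. For $\alpha>0$, use (iii) and note that $\bl$ decreases continuously to $0$.
\end{proof}

\subsection{Return to discrete time}

In \cite{Vi} the discrete analogue of (iii) is deduced, under \eqref{H}, from the continuous one, and a purely discrete proof is asked for. The argument above provides one, again without \eqref{H}.

\begin{proposition}
Let $\lambda_n\in\,]0,1]$ satisfy $\frac1{\lambda_n}-\frac1{\lambda_{n-1}}\to0$, and let $w_n=\Phi(\lambda_n,w_{n-1})$, with $w_0$ arbitrary. Then $\|w_n-v_{\lambda_n}\|\to0$.
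\end{proposition}

\begin{proof}
Let $d_n=\|w_n-v_{\lambda_n}\|$. By \eqref{lip},
\[
d_n\le(1-\lambda_n)\|w_{n-1}-v_{\lambda_n}\|\le(1-\lambda_n)d_{n-1}+2M\lambda_n\left|\tfrac1{\lambda_n}-\tfrac1{\lambda_{n-1}}\right| .
\]
Given $\varepsilon>0$, we thus have $d_n-\varepsilon\le(1-\lambda_n)(d_{n-1}-\varepsilon)$ for large $n$. Since $1/\lambda_n=o(n)$, the series $\sum\lambda_n$ diverges, and so $\limsup d_n\le\varepsilon$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item The limit of $(1/\bl)'$ separates the two regimes: the value $1$ selects $v_n$ and the value $0$ selects $v_\lambda$. For any bounded $\gamma'$, inequality \eqref{slow} still gives $\limsup\|u(t)-v_{\bl(t)}\|\le2M\limsup|\gamma'(t)|$.
\item Hypothesis \eqref{H} is a real restriction. The map $J(x)=\frac x2\sin\ln(1+|x|)$ is nonexpansive on $\R$, but $\Phi(\lambda,1)=\frac{1-\lambda}2\sin\ln\frac1\lambda$ is not Lipschitz in $\lambda$. Parts (i) and (iii) of Theorem \ref{thm} apply to such operators. Part (ii) keeps the hypothesis of \cite{Vi}, and we do not know whether it can be dropped there.
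\end{itemize}

\end{document}
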